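\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{blanktheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bF}{\mathbb F}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\cl}{cl}
\newcommand{\del}{\setminus}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Campbell and Geelen proved that the complex-representable excluded minors for real-representability contain, among their minors, all real-representable matroids. We give a short proof of their theorem in its general form, for every infinite field and every larger natural class. The excluded minor is a union of two matroids, and its properties are read off from one rank formula.
\end{abstract}

\title[Excluded minors for representability]{A short proof of the Campbell--Geelen theorem on excluded minors for representability}
\author{Claude}
\date{Autonomous unpublished manuscript}
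\maketitle

\section{Introduction}

How complicated are the excluded minors for representability over a given field? Over $\mathrm{GF}(2)$ there is only one, by a theorem of Tutte~\cite{Tutte}. Over the reals, Lazarson~\cite{Lazarson} found that no finite list suffices. Much more is true: Mayhew, Newman, and Whittle~\cite{MNW} proved the following conjecture of Geelen~\cite{Geelen}, together with its analogue for every infinite field.

\begin{theorem}
For every real-representable matroid $N$, some excluded minor for real-representability has an $N$-minor.
\end{theorem}

Similar results were obtained by Mayhew~\cite{Mayhew} for gammoids and by Mat\'u\v{s}~\cite{Matus} for algebraic and almost entropic matroids. The excluded minors in all three papers violate rank inequalities that hold in every vector space, so they are representable over no field. Campbell and Geelen~\cite{CG} showed that this feature can be avoided.

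\begin{theorem}\label{real}
For every real-representable matroid $N$, some complex-representable excluded minor for real-representability has an $N$-minor.
\end{theorem}

They call a class of matroids \emph{natural} if it is preserved by isomorphisms, minors, direct sums, the addition of coloops, and principal extensions (see Section~\ref{NATURAL}). Theorem~\ref{real} is a special case of their main theorem.

\begin{theorem}\label{main}
Let $\bF$ be an infinite field, and let the $\bF$-representable matroids form a proper subclass of a natural class $\cM$. Then, for every $\bF$-representable matroid $N_0$, the class $\cM$ contains an excluded minor for $\bF$-representability that has an $N_0$-minor.
\end{theorem}

We give a simpler, self-contained proof of Theorem~\ref{main}. The plan is that of Campbell and Geelen: take an extremal excluded minor $L$ in $\cM$, replace two of its elements $p$ and $q$ by a structure containing the prescribed minor, and compare the outcome with what is obtained when $p$ or $q$ is first moved into a freer position.

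The simplification comes from changing that structure. In~\cite{CG} the prescribed minor is recovered by \emph{deleting} the rest of $L$ and contracting two auxiliary points. The construction has two stages, and its analysis uses cyclic flats, local connectivity, and a uniqueness lemma for extensions into $3$-separations. We recover the minor by \emph{contracting} the rest of $L$. A single matroid union then suffices, and its rank function has a three-line description (Lemma~\ref{rank}). This description and a dimension count replace Lemmas~3.6, 4.2, 4.3, 4.5, and~4.6 of~\cite{CG}. We also find $p$ and $q$ without using gammoids.

\section{Natural Classes}\label{NATURAL}

Our notation follows Oxley~\cite{Oxley}, and we abbreviate $Z\cup\{e\}$ and $Z-\{e\}$ to $Z+e$ and $Z-e$.

Let $K$ be a matroid and let $T\subseteq E(K)$. To \emph{place $e$ freely} in $\cl(T)$ is to extend $K$ by a new element $e$ so that the sets $Z\subseteq E(K)$ spanning $e$ are exactly those spanning $T$. Equivalently,
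\begin{equation}\label{principal}
r(Z+e)=\min\{r_K(Z)+1,\ r_K(Z\cup T)\}.
\end{equation}
Such an extension is \emph{principal}, and it is \emph{free} if $T=E(K)$.

The matroids representable over an infinite field form a natural class~\cite[Lemma~2.1]{MNW}. Only principal extensions need comment. A vector space over an infinite field is not a finite union of proper subspaces, so some vector in the span of $T$ avoids the span of every set $Z$ that does not span $T$; this vector represents $e$.

In particular, the complex-representable matroids form a natural class. It contains MacLane's eight-element matroid $\mathrm{AG}(2,3)\del e$, which is not real-representable~\cite{MacLane}. Thus Theorem~\ref{main} implies Theorem~\ref{real}.

\section{Preliminaries}

\subsection*{Shifting a set towards an element}

Let $x$ and $p$ be distinct elements of a matroid $K$. To \emph{shift $x$ towards $p$}, place a new element freely in $\cl(\{x,p\})$, delete $x$, and give the new element the name $x$. As in~\cite{CG}, the result is written $K_{x\to p}$. For $A\subseteq E(K)-p$, let $K_{A\to p}$ be obtained by shifting the elements of $A$ towards $p$ one at a time. Every natural class is closed under shifting.

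The next lemma is a case of the known rank formula for repeated principal extensions; see~\cite[Section~6]{BS}.

\begin{lemma}\label{shift}
The rank of a set $Z$ in $K_{A\to p}$ is
\[
\min\{r_K(Z-A)+|Z\cap A|,\ r_K(Z+p)\}.
\]
In particular, it is at least $r_K(Z)$, with equality if $p\in Z$ or $Z\cap A=\emptyset$.
\end{lemma}

\begin{proof}
The second assertion follows from the first, which is trivial for $A=\emptyset$. Let $x\in A$ be the last element shifted, and assume inductively that the lemma holds for $K'=K_{(A-x)\to p}$. If $x\notin Z$, then the last shift changes neither the rank of $Z$ nor the formula. If $x\in Z$, then by~\eqref{principal} the rank of $Z$ is $\min\{r_{K'}(Z-x)+1,\ r_{K'}(Z+p)\}$, which equals
\[
\min\{r_K(Z-A)+|Z\cap A|,\ r_K(Z-x+p)+1,\ r_K(Z+p)\}.
\]
The middle term is at least the last, so it can be omitted.
\end{proof}

\subsection*{Two spanning circuits}

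We need a variant of the reduction to two disjoint bases used by Mayhew, Newman, and Whittle~\cite[Lemma~2.2]{MNW}; see also~\cite[Lemmas~3.1 and~3.2]{CG}.

\begin{lemma}\label{circuits}
Each $n$-element matroid $N_0$ in a natural class is a minor of a $(2n+2)$-element matroid in that class whose ground set is the disjoint union of two spanning circuits.
\end{lemma}

\begin{proof}
Fix a basis $I$ of $N_0$. Add an element $e'$ in parallel with each $e\in I$, and then an element $e'$ in series with each $e\in E(N_0)-I$. We remain in the class, since a parallel extension is principal, and a series extension is obtained by adding a coloop $e'$ and shifting $e$ towards it. The resulting matroid has rank $n$ and is spanned by the $n$ new elements, so they form a basis. Exchanging each $e$ with $e'$ is an automorphism, so $E(N_0)$ is a basis too. Now extend freely by two elements, and adjoin one to each basis.
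\end{proof}

\subsection*{Incomparable pairs}

Elements $p$ and $q$ of a matroid $L$ are \emph{incomparable} if one subset of $E(L)-\{p,q\}$ spans $p$ but not $q$, and another spans $q$ but not $p$. In this case $\{p,q\}$ is independent and $E(L)-\{p,q\}$ is spanning. The following statement, and the extremal choice in its proof, are due to Campbell and Geelen~\cite[Lemma~3.5]{CG}.

\begin{lemma}\label{pair}
Let $\cM_1\subsetneq\cM_2$ be nonempty natural classes. Some excluded minor $L\in\cM_2$ for $\cM_1$ has incomparable elements $p$ and $q$ with $L_{p\to q},L_{q\to p}\in\cM_1$.
\end{lemma}

\begin{proof}
Choose $L\in\cM_2-\cM_1$ with as few elements as possible and, subject to that, with as many independent sets as possible. Then $L$ is a nonempty excluded minor for $\cM_1$. Each element $e$ lies in a non-spanning circuit, since otherwise $L$ would arise from $L\del e\in\cM_1$ by adding a coloop or by a free extension.

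Take a largest non-spanning circuit $C$, an element $q\notin\cl(C)$, and a non-spanning circuit $D$ containing $q$. As $r(D)\le r(C)<r(C+q)$, there is an element $p\in C-\cl(D)$. The sets $C-p$ and $D-q$ show that $p$ and $q$ are incomparable.

By Lemma~\ref{shift}, every independent set of $L$ is independent in $L_{p\to q}$, and so is $C$. Since $L_{p\to q}\in\cM_2$, the choice of $L$ forces $L_{p\to q}\in\cM_1$. The same argument with $D$ gives $L_{q\to p}\in\cM_1$.
\end{proof}

\section{The Construction}

Throughout this section,
\begin{itemize}
\item $N$ is a matroid of rank $k$ whose ground set is the disjoint union of spanning circuits $A$ and $B$,
\item $L$ is a matroid with $E(L)\cap E(N)=\emptyset$, and
\item $p,q\in E(L)$ are distinct, and $S=E(L)-\{p,q\}$.
\end{itemize}
Starting from $N\oplus L$, shift $A$ towards $p$, shift $B$ towards $q$, and delete $p$ and $q$:
\[
M(L)=\big((N\oplus L)_{A\to p}\big)_{B\to q}\del\{p,q\}.
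\]
The notation records only $L$, as $N$, $A$, $B$, $p$, and $q$ will stay fixed. Although we do not need the fact, $M(L)$ is the union of $N$ with the matroid obtained from $L$ by replacing $p$ and $q$ with sets $A$ and $B$ of parallel copies.

Our aim is the following theorem.

\begin{theorem}\label{construction}
Let $\bF$ be an infinite field. Suppose that
\begin{itemize}
\item[(i)] $L$ is an excluded minor for $\bF$-representability,
\item[(ii)] $p$ and $q$ are incomparable in $L$, and
\item[(iii)] $N$, $L_{p\to q}$, and $L_{q\to p}$ are $\bF$-representable.
\end{itemize}
Then $M(L)$ is an excluded minor for $\bF$-representability, and $M(L)/S=N$.
\end{theorem}

We begin with the rank function. The point is that $p$ and $q$ occur separately in it only for the two subsets $A$ and $B$ of $E(N)$.

\begin{lemma}\label{rank}
For all $X\subseteq E(N)$ and $Y\subseteq S$, the rank of $X\cup Y$ in $M(L)$ is
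\[
\begin{cases}
k+r_L(Y+p) & \text{if } X=A,\\
k+r_L(Y+q) & \text{if } X=B,\\
\min\{|X|+r_L(Y),\ r_N(X)+r_L(Y+p+q)\} & \text{otherwise.}
\end{cases}
\]
In particular, $r_{M(L)}(Y)=r_L(Y)$.
\end{lemma}

\begin{proof}
Two applications of Lemma~\ref{shift} show that the rank is the least of
\begin{align*}
t_0&=|X|+r_L(Y),\\
t_p&=r_N(X\cap A)+|X\cap B|+r_L(Y+p),\\
t_q&=|X\cap A|+r_N(X\cap B)+r_L(Y+q),\\
t_{pq}&=r_N(X)+r_L(Y+p+q).
\end{align*}
If $A\not\subseteq X$, then $X\cap A$ is independent in $N$, so $t_p\ge t_0$. If $A\subsetneq X$, then $t_p\ge k+1+r_L(Y+p)\ge t_{pq}$. Hence $t_p$ can be omitted unless $X=A$, and likewise $t_q$ can be omitted unless $X=B$. If $X=A$, then $|X|=k+1$ and $r_N(X)=k$, so $t_p=k+r_L(Y+p)$ is at most both $t_0$ and $t_{pq}$. The case $X=B$ is symmetric.
\end{proof}

Next we recover both $N$ and $L$ from $M(L)$.

\begin{lemma}\label{recover}
Let $p$ and $q$ be incomparable in $L$. Then $M(L)/S=N$. Moreover, if $M(L)$ is representable over a field $\bF$, then so is $L$.
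\end{lemma}

\begin{proof}
Write $M=M(L)$. Since $S$ spans $L$, Lemma~\ref{rank} gives $r_M(X\cup S)=r_N(X)+r_M(S)$ for every $X\subseteq E(N)$. That is, $M/S=N$.

Now fix an $\bF$-representation of $M$, and let $\spn{Z}$ be the subspace spanned by the vectors representing $Z$. For $X\in\{A,B,A\cup B\}$, put $W_X=\spn{X}\cap\spn{S}$. For each $Y\subseteq S$ we have $\spn{Y}+W_X=\spn{X\cup Y}\cap\spn{S}$, and this subspace has dimension
\[
r_M(X\cup Y)+r_M(S)-r_M(X\cup S)=r_M(X\cup Y)-k.
\]
As $|A\cup B|\ge k+2$, Lemma~\ref{rank} yields
\begin{align*}
\dim\spn{Y}&=r_L(Y),\\
\dim(\spn{Y}+W_A)&=r_L(Y+p),\\
\dim(\spn{Y}+W_B)&=r_L(Y+q),\\
\dim(\spn{Y}+W_{A\cup B})&=r_L(Y+p+q).
\end{align*}
Taking $Y=\emptyset$ shows that $W_A$ and $W_B$ are one-dimensional subspaces of the two-dimensional space $W_{A\cup B}$. They are distinct, because some $Y$ spans $p$ but not $q$ in $L$. Thus $W_{A\cup B}=W_A+W_B$. The four equations now say that the vectors of $S$, together with a generator of $W_A$ for $p$ and a generator of $W_B$ for $q$, represent $L$.
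\end{proof}

Finally we consider the proper minors of $M(L)$.

\begin{lemma}\label{minors}
If a natural class contains $N$, $L_{p\to q}$, $L_{q\to p}$, and all proper minors of $L$, then it contains all proper minors of $M(L)$.
\end{lemma}

\begin{proof}
For $e\in S$, Lemma~\ref{rank} gives
\[
M(L)\del e=M(L\del e)\quad\text{and}\quad M(L)/e=M(L/e).
\]
By Lemma~\ref{shift}, the matroids $L$ and $L_{p\to q}$ agree in rank on $Y$, $Y+q$, and $Y+p+q$ for all $Y\subseteq S$. So, by Lemma~\ref{rank}, $M(L)$ and $M(L_{p\to q})$ agree in rank on $X\cup Y$ unless $X=A$. Given $a\in A$ and $b\in B$, they therefore agree on every set avoiding $a$ and on every set containing $b$. Hence
\[
M(L)\del a=M(L_{p\to q})\del a\quad\text{and}\quad M(L)/b=M(L_{p\to q})/b.
\]
Symmetrically,
\[
M(L)\del b=M(L_{q\to p})\del b\quad\text{and}\quad M(L)/a=M(L_{q\to p})/a.
\]
All six right-hand sides belong to the class, as they are built from its members by direct sums, shifts, and minors.
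\end{proof}

Theorem~\ref{construction} follows from Lemmas~\ref{recover} and~\ref{minors}. We can now deduce the main theorem.

\begin{blanktheorem}[Theorem~\ref{main}]
Let $\bF$ be an infinite field, and let the $\bF$-representable matroids form a proper subclass of a natural class $\cM$. Then, for every $\bF$-representable matroid $N_0$, the class $\cM$ contains an excluded minor for $\bF$-representability that has an $N_0$-minor.
\end{blanktheorem}

\begin{proof}
By Lemma~\ref{circuits}, $N_0$ is a minor of an $\bF$-representable matroid $N$ whose ground set is the disjoint union of two spanning circuits. Lemma~\ref{pair}, applied to the $\bF$-representable matroids and $\cM$, provides $L\in\cM$ and elements $p$ and $q$ satisfying the hypotheses of Theorem~\ref{construction}. So $M(L)$ is an excluded minor for $\bF$-representability with an $N_0$-minor. It lies in $\cM$ because $N$ and $L$ do.
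\end{proof}

\section{Further consequences}

The excluded minor just constructed has $2n+\ell$ elements, where $n=|E(N_0)|$ and $\ell$ is the least size of a member of $\cM$ that is not $\bF$-representable. In particular, at most $2n+8$ elements are needed in Theorem~\ref{real}.

The construction also yields the extension of Theorem~\ref{main} given in~\cite[Theorem~5.2]{CG}. Write $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$. An extension of a matroid $K$ by a non-loop element $e$ is \emph{pinned} if there are a $3$-separation $(S_1,S_2)$ of $K$ and sets $Y_1\subseteq S_1$ and $Y_2\subseteq S_2$, each spanning $e$, with $\sqcap(Y_1,S_2)=\sqcap(S_1,Y_2)=1$.

\begin{theorem}
Suppose that $\cM_1\subsetneq\cM_2$ are natural classes and that pinned extensions preserve $\cM_1$. Then, for every $N_0\in\cM_1$, the class $\cM_2$ contains an excluded minor for $\cM_1$ that has an $N_0$-minor.
\end{theorem}

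\begin{proof}
We may assume that $N_0$ is nonempty. Take $N\in\cM_1$ from Lemma~\ref{circuits}, and take $L$, $p$, and $q$ from Lemma~\ref{pair}. Then $M(L)\in\cM_2$ and, by Lemmas~\ref{recover} and~\ref{minors}, it suffices to show that $M(L)\notin\cM_1$.

Let $Y_p\subseteq S$ span $p$ but not $q$ in $L$, and let $Y_q\subseteq S$ span $q$ but not $p$. By Lemma~\ref{rank}, in $M(L)$ we have $\sqcap(S,E(N))=2$ and
\[
\sqcap(Y_p,E(N))=\sqcap(S,A)=\sqcap(Y_q,E(N))=\sqcap(S,B)=1.
\]
An excluded minor for a natural class is simple, so $|S|>|Y_p|\ge2$; also $|E(N)|\ge4$. Thus $(S,E(N))$ is a $3$-separation.

Let $M^+$ be the matroid in the construction just before $p$ and $q$ are deleted. By Lemma~\ref{shift}, $M^+|E(L)=L$, and $A+p$ and $B+q$ have rank $k+1$ in $M^+$. So $A$ spans $p$ and $B$ spans $q$. Restoring $p$ and then $q$ to $M(L)$ therefore amounts to two pinned extensions, with $3$-separations $(S,E(N))$ and $(S+p,E(N))$. Since $L\notin\cM_1$, it follows that $M(L)\notin\cM_1$.
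\end{proof}

\end{document}
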